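\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\T}{^{\rm T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\ta}{\tilde{\boldsymbol\alpha}}
\newcommand{\tg}{\tilde{\boldsymbol\gamma}}
\newcommand{\step}[1]{\par\medskip\noindent$\rhd$ {\it Step #1.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

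\begin{document}
\title{Exact convergence rates for\\ Markov-modulated Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Huang, Jansen, Mandjes, Spreij and De Turck proved a functional central limit theorem for the Markov-modulated Ornstein-Uhlenbeck ({\sc mmou}) process, with the background chain accelerated by a factor $N$ and the drift and variance parameters multiplied by $N^h$. We determine the exact order of the error in this theorem, in the Wasserstein distances of the supremum norm, for every $h\ge0$ and all parameter values. Typically the best Gaussian approximation has error of order $N^{-1/2}\log N$, and no Gaussian process does better. If the volatility is not modulated the error can be much smaller: for $h=0$ it is of order $1/N$. We also find the exact order on horizons that grow with $N$, and show that convergence in total variation on path space has a threshold at $h=1/2$.

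\medskip\noindent{\it Keywords.} Markov modulation $\star$ functional limit theorems $\star$ Wasserstein distance $\star$ strong approximation $\star$ filtering
\end{abstract}

\section{Introduction}
An Ornstein-Uhlenbeck ({\sc ou}) process solves a linear stochastic differential equation with drift $\alpha-\gamma x$ and volatility $\sigma$. It is Gaussian, which accounts for much of its tractability. When the three parameters are selected by the current state of an independent finite Markov chain, one obtains the Markov-modulated version ({\sc mmou}). This process is no longer Gaussian. Its moments and transforms are analyzed in \cite{HJMSD}, and its long-run behavior in, e.g., \cite{BeS,LM}.

A Gaussian process reappears when the chain is fast. The main theorem of Huang {\it et al.}\ \cite[Thm.~5.1]{HJMSD} multiplies the generator by $N$, and the $\alpha_i$ and $\sigma_i^2$ by $N^h$. It states that the centered and normalized process converges weakly to an {\sc ou}-type limit. The limit is driven by the Brownian noise if $h<1$, by the fluctuations of the chain if $h>1$, and by both if $h=1$. Infinite-server queues behave in the same way \cite{ABMTD}. The theorem does not say how accurate the approximation is.

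Some error bounds are available for related models. Sun and Xie \cite{SX} treat nonlinear diffusions with fast switching, which corresponds to $h=0$. For unmodulated volatility they show that the process and its averaged version, driven by the same Brownian motion, are within $O(N^{-1/2})$ of each other, and that this is optimal for that coupling. For smooth functions of the state at a single time they obtain the error $O(N^{-1})$, and $O(N^{-1/2})$ in the associated central limit theorem. At the process level, Kifer \cite{Ki} bounds the Wasserstein error in the central limit theorem by a small power of $N$ (in dimension one, $N^{-1/540}$ for the quadratic cost). His equations have no Brownian term, but his fast motions are far more general than ours. For additive functionals of Markov chains and for cumulative processes, the logarithmic rate of Koml\'os, Major and Tusn\'ady \cite{KMT} was reached by Merlev\`ede and Rio \cite{MR} and by Bashtova and Shashkin \cite{BS}.

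\medskip
Our first contribution is the exact order of the error in \cite[Thm.~5.1]{HJMSD}, in the Wasserstein distances of the supremum norm. The upper and lower bounds match for all $h\ge0$ and all parameter values, including the degenerate ones. Apart from the initial condition, three effects determine the answer.
\begin{itemize}
\item[$\rhd$] For $h\ne1$ the limit neglects one of the two sources of noise. This costs $N^{-|h-1|}$. The exponent is multiplied by $3/4$ if the limiting volatility has an isolated zero, and by $1/2$ if it vanishes identically.
\item[$\rhd$] On very short intervals the process is typically not Gaussian. This costs $N^{-1/2}\log N$, whichever Gaussian process is used as the approximation.
\item[$\rhd$] If $h<1$ and the volatility is a non-zero constant, the logarithmic term is absent. For $h=0$ the path laws are then at distance of order $1/N$. So the order known from \cite{SX} for smooth functions of one marginal holds uniformly over Lipschitz functionals of the whole path, such as the running maximum.
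\end{itemize}
Secondly, we let the horizon $T$ grow with $N$ and find out how long the approximation remains valid. For $h=1$ the condition is typically $\log T=o(\sqrt N)$. Thirdly, we show that the convergence holds in total variation if the volatility is constant and $h<1/2$, and, degenerate cases aside, only then.

Several tools are borrowed. The upper bound $N^{-1/2}\log N$ is deduced from \cite{BS}. The matching lower bound combines the largest-increment argument of B\'artfai \cite{Ba} and Erd\H os and R\'enyi \cite{ER} with the invariance of Gaussian laws under linear combinations of independent copies, familiar from P\'olya's characterization. For constant volatility we use the filter of the chain given the {\sc mmou} process. Filtering was applied to quantitative averaging by Anugu and Borkar \cite{AB}, and Poisson equations are standard in averaging; see \cite{SX}. The order $1/N$ on path space comes from applying the Poisson equation to the filter instead of the chain.

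\medskip
Section~\ref{MOD} fixes the notation and Section~\ref{MAIN} states the main theorem. Its proof occupies Sections~\ref{GAUSS} and~\ref{CONST}. Section~\ref{TV} treats total variation and Section~\ref{DISC} lists what remains open. The appendix contains the moment bounds.

\section{Model and preliminaries}\label{MOD}
\subsection{The scaled process and its limit}
Let $X$ be an irreducible Markov chain on $\{1,\ldots,d\}$, $d\ge2$, with generator $Q=(q_{ij})$, invariant distribution $\vec\pi$ and an arbitrary initial distribution. Let $B$ be an independent standard Brownian motion. Fix $\alpha_i,\sigma_i,m_0\in\RR$, $\gamma_i>0$ and $h\ge0$, and consider
\[
{\rm d}M^{[N,h]}=\big(N^h\alpha_{X(Nt)}-\gamma_{X(Nt)}M^{[N,h]}\big)\dd t+N^{h/2}\sigma_{X(Nt)}\dd B,\qquad M^{[N,h]}(0)=m_0 .
\]
The indicator vector $\vec Z(t)$ of $X(Nt)$ satisfies ${\rm d}\vec Z=NQ\T\vec Z\dd t+{\rm d}\vec K$ for a martingale $\vec K$. Put $\alpha_\infty:=\vec\pi\T\vec\alpha$, $\gamma_\infty:=\vec\pi\T\vec\gamma$ and $\sigma^2_\infty:=\vec\pi\T\vec\sigma^2$, where $\vec\sigma^2$ has entries $\sigma_i^2$. Let $\varrho$ solve $\varrho'=\alpha_\infty-\gamma_\infty\varrho$ with $\varrho(0)=m_01_{\{h=0\}}$, and define
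\[
\ta:=\vec\alpha-\alpha_\infty\vec1,\qquad \tg:=\vec\gamma-\gamma_\infty\vec1,\qquad \vec f(t):=\ta-\varrho(t)\tg .
\]
With $\beta:=\max\{h/2,h-1/2\}$, we study $Y:=N^{-\beta}(M^{[N,h]}-N^h\varrho)$. It starts at $y_N:=N^{-\beta}m_01_{\{h>0\}}$ and satisfies
\begin{equation}\label{Y}
{\rm d}Y=-\vec\gamma\T\vec Z\,Y\dd t+{\rm d}S,\qquad S(t):=a\sqrt N\int_0^t\vec f\T\vec Z\dd u+b\int_0^t\vec\sigma\T\vec Z\dd B,
\end{equation}
where $a:=N^{\min\{h-1,0\}/2}$ and $b:=N^{\min\{1-h,0\}/2}$.

Let $\Pi:=\vec1\vec\pi\T$ and let $D:=\int_0^\infty(e^{Qu}-\Pi)\dd u$ be the deviation matrix. Call $\vec x$ {\it centered} if $\vec\pi\T\vec x=0$. For such vectors $QD\vec x=-\vec x$, and therefore
\[
\V(\vec x):=2\,\vec x\T\diag\{\vec\pi\}D\vec x=\sum_{i\ne j}\pi_iq_{ij}\big((D\vec x)_j-(D\vec x)_i\big)^2 .
\]
By irreducibility, $\V$ is positive definite on centered vectors. Put $v(t):=\V(\vec f(t))$; this is the function $V'(t)$ of \cite{HJMSD}. If $\vec f\not\equiv\vec0$ and $\vec f(t_0)=\vec0$, then $\vec f(t)=(\varrho(t_0)-\varrho(t))\tg$ and $\varrho'$ never vanishes. In that case $t_0$ is the only zero, and $v(t)$ is comparable to $(t-t_0)^2$ on bounded intervals.

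For a standard Brownian motion $W$, define the Gaussian processes
\begin{align*}
{\rm d}L&=-\gamma_\infty L\dd t+s\dd W, & L(0)&=0, & s^2&:=v\,1_{\{h\ge1\}}+\sigma_\infty^21_{\{h\le1\}},\\
{\rm d}L_N&=-\gamma_\infty L_N\dd t+s_N\dd W, & L_N(0)&=y_N, & s_N^2&:=a^2v+b^2\sigma_\infty^2,
\end{align*}
with $s,s_N\ge0$. The assertion of \cite[Thm.~5.1]{HJMSD} is that $Y$ converges weakly to $L$. The process $L_N$ retains the noise that $L$ neglects:
\[
s_N^2=s^2+\varepsilon z,\qquad \varepsilon:=N^{-|h-1|},\qquad z:=v\,1_{\{h<1\}}+\sigma_\infty^21_{\{h>1\}} .
\]

\subsection{Distances and horizons}
Write $|x|_T:=\sup_{t\le T}|x(t)|$, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. For continuous processes $U$ and $U'$, let $\W_p(U,U')$ be the infimum of $\|\,|U-U'|_T\|_p$ over all couplings of their laws. We consider two kinds of horizon.
\begin{itemize}
\item[(F)] $T>0$ is fixed. No condition is placed on the parameters.
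\item[(G)] $T=T_N\to\infty$ with $\log T=o(N)$. Here we assume that $\vec f(\infty)\ne\vec0$ or $\vec f\equiv\vec0$.
\end{itemize}
The condition $\vec f(\infty)\ne\vec0$ says that the levels $\alpha_i/\gamma_i$ are not all equal. In both cases we put $\ell:=\log(e+T)$.

All statements refer to large $N$. Positive constants $c,C$ may depend on the parameters, on $h$ and $p$, and under (F) on $T$. We write $x_N\asymp x'_N$ if $cx'_N\le x_N\le Cx'_N$.

\subsection{Basic estimates}
Let $\osc_Ix:=\sup_{t,u\in I}|x(t)-x(u)|$. With $I_k:=[k,k+1]\cap[0,T]$, put $\omega(x):=\max_k\osc_{I_k}x$. Suppose that ${\rm d}x=-\lambda(t)x\dd t+{\rm d}\zeta$, where $\zeta$ is continuous and $\lambda$ is bounded with $\lambda\ge\gamma_{\min}:=\min_i\gamma_i$. Variation of constants, followed by integration by parts on unit intervals, gives
\begin{equation}\label{det}
|x(t)|\le|x(0)|+C\sum_{0\le k\le t}e^{-\gamma_{\min}(t-k)}\osc_{[k,(k+1)\wedge t]}\zeta,\qquad\text{so}\quad |x|_T\le|x(0)|+C\omega(\zeta).
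\end{equation}
Define $\J x(t):=x(t)-x(0)+\gamma_\infty\int_0^tx\dd u$, and let $\Delta_Ix$ be the increment of $\J x$ over the interval $I$. Then
\begin{equation}\label{JY}
\J Y=S-R,\qquad R(t):=\int_0^t\tg\T\vec Z\,Y\dd u .
\end{equation}
Our lower bounds use functionals $F$ that are maxima of $\Delta_I$ or of $|\Delta_I|$ over intervals $I\subset[0,T]$ of length at most $1$. These are $(2+\gamma_\infty)$-Lipschitz, so that
\begin{equation}\label{dual}
|\EE F(U)-\EE F(U')|\le(2+\gamma_\infty)\,\W_1(U,U').
\end{equation}
For continuous local martingales started at $0$ we use the Burkholder-Davis-Gundy ({\sc bdg}) inequality in the form $\|\,|U|_t\|_q\le C\sqrt q\,\|\langle U\rangle_t^{1/2}\|_q$ for $q\ge2$, with $C$ universal \cite{CK}. The following lemma is proved in Appendix~\ref{APP}.

\begin{lemma}\label{mom}
Put $\mu_N:=a1_{\{\vec f\not\equiv\vec0\}}+b1_{\{\vec\sigma\ne\vec0\}}$. Uniformly in $2\le q\le N$ and in intervals $I$ of length at most $1$,
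\[
\|\osc_IS\|_q\le C\mu_N\sqrt q,\qquad \big\|\sup\nolimits_I|Y|\big\|_q\le C\sqrt q,\qquad \|\osc_IR\|_q\le Cq/\sqrt N .
\]
\end{lemma}

Outside the appendix, $q$ denotes a fixed multiple of $\ell$ with $q\ge\max\{2,p,\ell\}$. Each estimate holds for every such multiple, so H\"older's inequality can be used freely. For at most $T+1$ random variables $\xi_k$ we have
\begin{equation}\label{max}
\big\|\max\nolimits_k|\xi_k|\big\|_q\le(T+1)^{1/q}\max\nolimits_k\|\xi_k\|_q\le e\max\nolimits_k\|\xi_k\|_q .
\end{equation}

\section{Parameter scaling: the exact rate}\label{MAIN}
Every choice of parameters belongs to exactly one of three cases.
\begin{itemize}
\item[$\rhd$] {\it Case I.} Either $h\le1$ and the $\sigma_i^2$ are not all equal, or $h\ge1$ and $\vec f\not\equiv\vec0$.
\item[$\rhd$] {\it Case II.} The $\sigma_i^2$ have a common value $\sigma^2>0$, and either $h<1$, or $h=1$ and $\vec f\equiv\vec0$.
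\item[$\rhd$] {\it Case III.} The limit is trivial, that is, $s\equiv0$.
\end{itemize}
We introduce two rates. The first accounts for the neglected noise. It is $e_N:=0$ if $z\equiv0$, and otherwise
\[
e_N:=\begin{cases}
\varepsilon\sqrt\ell&\text{if $s>0$ on $[0,T]$},\\
\varepsilon\sqrt\ell+\varepsilon^{3/4}&\text{if $s$ has an isolated zero in $[0,T]$},\\
\sqrt{\varepsilon\ell}&\text{if $s\equiv0$}.
\end{cases}
\]
The second accounts for the departure from Gaussianity:
\[
r_N:=\begin{cases}
N^{-1/2}\log(NT)&\text{in Case I},\\
N^{-1}\ell^{3/2}\,1_{\{\tg\ne\vec0\}}&\text{in Case II},\\
0&\text{in Case III}.
\end{cases}
\]

\begin{theorem}\label{THM}
Let $h\ge0$ and $1\le p<\infty$. Under either {\rm (F)} or {\rm (G)},
\[
\W_p(Y,L)\asymp|y_N|+e_N+r_N .
\]
In Case I we also have
\[
\inf_U\W_p(Y,U)\asymp\W_p(Y,L_N)\asymp\frac{\log(NT)}{\sqrt N},
\]
where the infimum is over all continuous Gaussian processes $U$ on $[0,T]$.
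\end{theorem}

We record some consequences before turning to the proof. The first is the case $h=0$, in which only the chain is scaled.

\begin{corollary}
Fix $T$, and let $\bar M$ be the {\sc ou} process with parameters $(\alpha_\infty,\gamma_\infty,\sigma_\infty)$ started at $m_0$. Then
\[
\W_p(M^{[N,0]},\bar M)\asymp\begin{cases}
N^{-1/2}\log N&\text{if the $\sigma_i^2$ are not all equal},\\
N^{-1}&\text{if $\sigma_i^2\equiv\sigma^2>0$ and the pairs $(\alpha_i,\gamma_i)$ are not all equal},\\
N^{-1/2}&\text{if $\vec\sigma=\vec0$ and $\vec f\not\equiv\vec0$}.
\end{cases}
\]
\end{corollary}

The second shows that the rate changes form at more values of $h$ than the limit does.

\begin{corollary}\label{C2}
Fix $T$. Suppose that $m_0=0$, that the $\sigma_i^2$ are not all equal, and that $\vec f$ has no zero in $[0,T]$. Then $\W_p(Y,L)\asymp N^{-|h-1|}$ if $0<|h-1|<1/2$, and $\W_p(Y,L)\asymp N^{-1/2}\log N$ for all other $h\ge0$.
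\end{corollary}

The third gives the longest admissible horizon. It needs no restriction on the growth of $T$, because $\W_p$ is nondecreasing in $T$.

\begin{corollary}
Suppose that neither the $\sigma_i^2$ nor the $\alpha_i/\gamma_i$ are all equal, and let $T\to\infty$. Then $\W_p(Y,L)\to0$ if and only if $\log T=o(N^\kappa)$, where $\kappa=1/2$ for $h=1$ and $\kappa=\min\{1/2,2|h-1|\}$ for $h\ne1$.
\end{corollary}

\begin{example}
For $d=2$, isolated zeros occur on an open set of parameters, since $\vec f(t)=\vec0$ just means $\alpha_1-\gamma_1\varrho(t)=\alpha_2-\gamma_2\varrho(t)$. Take $\vec\alpha=(2,1)\T$, $\vec\gamma=(4,1)\T$, $\vec\sigma\ne\vec0$ and $h>1$. Then $\varrho$ increases from $0$ to a limit above $1/2$, and $\vec f$ vanishes when $\varrho$ reaches $1/3$. If the fixed horizon includes that time, the order is $N^{-3(h-1)/4}$ for $h<5/3$ and $N^{-1/2}\log N$ for $h\ge5/3$.
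\end{example}

\section{Error bounds: Gaussian approximation}\label{GAUSS}
This section settles Cases I and III. We compare $Y$ with $L_N$, then $L_N$ with $L$, and finally $Y$ with an arbitrary Gaussian process.

\subsection{Strong approximation}
We need the following result \cite[Thm.~1]{BS}. Let $\vec\Xi$ be a vector-valued process started at $\vec0$. Suppose that there are random times $0=\tau_0<\tau_1<\cdots$ for which the cycles, consisting of the lengths $\tau_j-\tau_{j-1}$ and the paths of the increments over $[\tau_{j-1},\tau_j]$, are i.i.d. Suppose also that $\tau_1$ and $\sup_{t\le\tau_1}|\vec\Xi(t)|$ have a finite exponential moment. Then $\vec\Xi$ can be coupled with a Brownian motion $\vec W$, with a drift and a possibly singular covariance matrix, so that
\begin{equation}\label{KMT}
\PP\big(|\vec\Xi-\vec W|_t\ge C\log t+x\big)\le Ce^{-cx},\qquad t\ge1,\ x>0 .
\end{equation}

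\begin{proposition}\label{upper}
There is a coupling of $(Y,S)$ with $L_N$ under which
\[
\big\|\,|S-\J L_N|_T\big\|_p\le C\mu_N\frac{\log(NT)}{\sqrt N},\qquad \big\|\,|Y-L_N|_T\big\|_p\le C\,\frac{\log(NT)}{\sqrt N}.
\]
\end{proposition}

\begin{proof}
By conditioning we may assume that $X(0)=i$. Apply \eqref{KMT} to
\[
\vec\Xi(t):=\Big(\int_0^t\tilde\alpha_{X(u)}\dd u,\ \int_0^t\tilde\gamma_{X(u)}\dd u,\ \int_0^t\sigma_{X(u)}\dd B(u)\Big),
\]
with the successive returns to $i$ as the $\tau_j$. The return time has an exponential moment. So does the cycle maximum: the first two coordinates are at most $C\tau_1$, and given $X$ the third is a Brownian motion run for a time at most $C\tau_1$. By the martingale central limit theorem, as in \cite[Section~5]{HJMSD}, $t^{-1/2}\vec x\T\vec\Xi(t)$ is asymptotically centered Normal with variance $\V(x_1\ta+x_2\tg)+x_3^2\sigma_\infty^2$. This identifies the covariance of $\vec W$ and shows that its drift is zero.

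Put $\vec\Xi^N(t):=N^{-1/2}\vec\Xi(Nt)$ and define $\vec W^N$ likewise. By Brownian scaling we can realize \eqref{Y} with $S=a(\Xi_1^N-\int\varrho\dd\Xi_2^N)+b\,\Xi_3^N$. Let $G$ be the same expression in $\vec W^N$. It is a Gaussian martingale with variance rate $s_N^2$, so we may define $L_N$ by $L_N(0)=y_N$ and $\J L_N=G$.

Since $\varrho$ is bounded and monotone, integration by parts gives $|S-G|_T\le C\mu_N|\vec\Xi^N-\vec W^N|_T$. Here we use that the terms with $a$ vanish in both $S$ and $G$ if $\vec f\equiv\vec0$, and those with $b$ if $\vec\sigma=\vec0$. The first claim now follows from \eqref{KMT}. Next, \eqref{det} and \eqref{JY} give $|Y-L_N|_T\le C|S-G|_T+C\omega(R)$. Lemma~\ref{mom} and \eqref{max} give $\|\omega(R)\|_p\le C\ell/\sqrt N$, which proves the second claim.
\end{proof}

\subsection{The neglected noise}
\begin{lemma}\label{gauss}
We have $\W_p(L_N,L)\asymp|y_N|+e_N$.
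\end{lemma}

\begin{proof}
The initial values show that $\W_1\ge|y_N|$. Driving both processes by the same $W$ gives, by \eqref{det},
\[
|L_N-L|_T\le|y_N|+C\omega\Big(\int_0^\cdot(s_N-s)\dd W\Big).
\]
This settles the case $z\equiv0$. Assume from now on that $z\not\equiv0$, and recall that $s_N^2-s^2=\varepsilon z$.

On a bounded interval, the $L^2$ norm of $s_N-s$ is $O(\varepsilon)$ if $s>0$ there, and $O(\varepsilon^{1/2})$ if $s\equiv0$. If $s$ has an isolated zero $t_0$, then $h>1$, $s^2=v$, and $z$ is a positive constant. Hence $s_N-s\le C\varepsilon/(\sqrt\varepsilon+|t-t_0|)$, which has $L^2$ norm $O(\varepsilon^{3/4})$. By {\sc bdg} this proves the upper bound under (F). Under (G) we have $z(\infty)>0$, and $s(\infty)>0$ unless $s\equiv0$. Outside a fixed bounded interval, $s_N-s$ is therefore $O(\varepsilon)$, or $O(\sqrt\varepsilon)$ if $s\equiv0$. The upper bound follows from {\sc bdg} and \eqref{max}.

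For the lower bound, use \eqref{dual} with $F=|\Delta_I|$:
\[
\W_1(L_N,L)\ge c\big(\|s_N\|_{L^2(I)}-\|s\|_{L^2(I)}\big)=\frac{c\,\varepsilon\int_Iz\dd t}{\|s_N\|_{L^2(I)}+\|s\|_{L^2(I)}} .
\]
A fixed $I$ gives $c\varepsilon$, or $c\sqrt\varepsilon$ if $s\equiv0$. An interval of length $\sqrt\varepsilon$ containing $t_0$ gives $c\varepsilon^{3/4}$. Under (G) we also use $F=\max_k|\Delta_{I_k}|$, taken over the unit intervals $I_k\subset[T/2,T]$. For either process the increments are independent and centered Normal. If $s\not\equiv0$, each standard deviation for $L_N$ is at least $1+c\varepsilon$ times that for $L$, so $\EE F(L_N)-\EE F(L)\ge c\varepsilon\,\EE F(L)\ge c\varepsilon\sqrt\ell$. If $s\equiv0$, then $F(L)=0$ and $\EE F(L_N)\ge c\sqrt{\varepsilon\ell}$.
\end{proof}

\subsection{A lower bound for all Gaussian processes}
\begin{proposition}\label{lower}
In Case I, $\W_1(Y,U)\ge cN^{-1/2}\log(NT)$ for every continuous Gaussian process $U$, with $c$ independent of $U$.
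\end{proposition}

\begin{proof}
We first remove $U$ from the problem, and then compare largest increments.

\step1 Let $(c_1,c_2,c_3):=(\frac23,\frac23,-\frac13)$. For any process $U$, let $U^\circ:=\sum_jc_jU_j$, where the $U_j$ are independent copies of $U$. Since $\sum c_j=\sum c_j^2=1$, a Gaussian $U$ has the same law as $U^\circ$. Three independent copies of a coupling show that $\W_1(Y^\circ,U^\circ)\le\frac53\W_1(Y,U)$. Hence $\W_1(Y,Y^\circ)\le\frac83\W_1(Y,U)$, and it suffices to bound $\W_1(Y,Y^\circ)$ from below.

\step2 Under (F), pick $t_*\in(0,T)$, with $\vec f(t_*)\ne\vec0$ unless $\vec f\equiv\vec0$, and let $J:=[t_*,t_*+N^{-1/2}]$. Under (G), let $t_*:=\infty$ and $J:=[T/2,T]$. Uniformly on $J$,
\[
a\vec f\to\vec\phi:=\vec f(t_*)1_{\{h\ge1\}},\qquad b^2\vec\sigma^2\to\vec\psi:=\vec\sigma^21_{\{h\le1\}} .
\]
In Case I, either $\vec\phi\ne\vec0$ or the $\psi_i$ are not all equal. Let $\Lambda(\theta)$ be the Perron-Frobenius eigenvalue of $Q+\diag\{\theta\vec\phi+\frac12\theta^2\vec\psi\}$. It is real-analytic on $\RR$, with $\Lambda(0)=0$ and $\Lambda'(0)=\vec\pi\T\vec\phi=0$.

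Let $m\to\infty$ and $[t,t+m/N]\subset J$, and put $\zeta:=\sqrt N(S(t+m/N)-S(t))$. Condition on the past up to time $t$, with $X(Nt)=i$. Integrating out $B$ and applying the Feynman-Kac formula, the conditional expectation of $e^{\theta\zeta}$ equals
\[
\EE_i\exp\int_0^m\Big(\theta af_{X(u)}(t+u/N)+\tfrac12\theta^2b^2\sigma_{X(u)}^2\Big)\dd u=e^{m(\Lambda(\theta)+o(1))},
\]
uniformly in $t$ and $i$. By the G\"artner-Ellis theorem \cite[Thm.~2.3.6]{DZ}, $\zeta/m$ satisfies a large deviation principle with speed $m$, whose rate function is the Legendre transform of $\Lambda$. It holds uniformly in $(t,i)$, because it holds along every sequence of such pairs. The same is true for $S^\circ$, with $\Lambda^\circ(\theta):=\sum_j\Lambda(c_j\theta)$ in place of $\Lambda$.

\step3 We claim that $\Lambda\ne\Lambda^\circ$. Suppose not. Since $\sum_jc_j^k<1$ for $k\ge3$, comparing Taylor coefficients gives $\Lambda(\theta)=\frac12\lambda\theta^2$ for some $\lambda$. The eigenvalue dominates every diagonal entry, so $q_{ii}+\theta\phi_i+\frac12\theta^2(\psi_i-\lambda)\le0$ for all $\theta\in\RR$. Thus $\psi_i\le\lambda$, and $\phi_i=0$ whenever $\psi_i=\lambda$.

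For large $\theta$, the numbers $\theta\phi_i+\frac12\theta^2(\psi_i-\lambda)$ are then zero where $\psi_i=\lambda$ and negative elsewhere. Adding them to the diagonal of $Q$ leaves the Perron-Frobenius eigenvalue equal to $0$. By irreducibility this eigenvalue is strictly increasing in each diagonal entry, so none of the numbers is negative. Hence $\psi_i\equiv\lambda$ and $\vec\phi=\vec0$, a contradiction.

\step4 As $\Lambda$ and $\Lambda^\circ$ are finite and convex, their Legendre transforms differ at some point $x$. Both transforms are nonnegative, convex, lower semicontinuous and zero at $0$. Changing the sign of the processes if necessary, assume $x>0$. Label the transforms $\Psi_1,\Psi_2$ so that $\Psi_1(x)>\Psi_2(x)$, and label $S$ and $S^\circ$ accordingly as $S^{(1)},S^{(2)}$. By lower semicontinuity there are $\eta>0$ and $0<x_1<x_2<x$ with
\[
\Psi_2(x)<\eta<\Psi_1(x_1).
\]
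Take $m:=\eta^{-1}\log(N|J|)$, so that $m\asymp\log(NT)$ and $m=o(N)$. The interval $J$ contains $n:=\lfloor e^{\eta m}/m\rfloor$ consecutive intervals of length $m/N$. By Step 2, the probability that some increment of $S^{(1)}$ over these intervals is at least $x_1m/\sqrt N$ is at most $ne^{-(\eta+c)m}\to0$. By successive conditioning, the probability that no increment of $S^{(2)}$ exceeds $x_2m/\sqrt N$ is at most $\exp(-ne^{-(\eta-c)m})\to0$.

The increments of $R$ over these intervals are bounded by $C(m/N)|Y|_T$. By Lemma~\ref{mom} and \eqref{max} this is $O_\PP(m\sqrt\ell/N)=o_\PP(m/\sqrt N)$, and the same holds for $R^\circ$. Let $F$ be the maximum of $\Delta_I$ over the $n$ intervals. By \eqref{JY}, under any coupling,
\[
|F(Y)-F(Y^\circ)|\ge\tfrac12(x_2-x_1)\,m/\sqrt N
\]
with probability tending to $1$. Since $F$ is Lipschitz, $\W_1(Y,Y^\circ)\ge cm/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM} in Cases I and III]
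In Case I, Propositions~\ref{upper} and~\ref{lower} give the second assertion. Together with Lemma~\ref{gauss} they also give the upper bound on $\W_p(Y,L)$, and the two lower bounds
\[
\W_1(Y,L)\ge c(|y_N|+e_N)-Cr_N,\qquad \W_1(Y,L)\ge cr_N .
\]
A suitable convex combination of these is the required lower bound.

In Case III we have $L\equiv0$, so $\W_p(Y,L)=\|\,|Y|_T\|_p$. Moreover $e_N=\mu_N\sqrt\ell$. By \eqref{Y} and \eqref{det}, $|Y|_T$ is pathwise comparable to $|y_N|+\omega(S)$. Lemma~\ref{mom} and \eqref{max} give $\|\omega(S)\|_p\le Ce_N$. The proof of Lemma~\ref{gauss} shows that $\EE\,\omega(\J L_N)\ge ce_N$. Since $N^{-1/2}\log(NT)=o(\sqrt\ell)$, Proposition~\ref{upper} then gives $\EE\,\omega(S)\ge ce_N$.
\end{proof}

\section{Error bounds: constant volatility}\label{CONST}
We turn to Case II. Replacing $B$ by $\int\sgn(\vec\sigma\T\vec Z)\dd B$, which is again a Brownian motion independent of $X$, we may assume $\sigma_i\equiv\sigma>0$. If $\vec f\equiv\vec0$ and $\tg=\vec0$, then $Y$ has the law of $L+y_Ne^{-\gamma_\infty t}$ and the theorem is immediate. We exclude this situation. Let $A:=N^{h/2}$ if $\vec f\not\equiv\vec0$, and $A:=1$ otherwise. Define
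\[
\vec g:=A\vec f-Y\tg,\qquad \bar g:=A+|\tg|\,|Y|,\qquad H^2:=A^2+\ell\,1_{\{\tg\ne\vec0\}} .
\]
Then $H^2=o(N)$ and $e_N+r_N\asymp\sqrt\ell H^2/N$. Also $|\vec g|\le C\bar g$, and $\|\sup_{I_k}\bar g\|_q\le CH$ by Lemma~\ref{mom}. Since $\W_1(Y,L)\ge|y_N|$, the next proposition completes the proof of Theorem~\ref{THM}.

\begin{proposition}
We have $\W_p(Y,L)\le|y_N|+C\sqrt\ell H^2/N$ and $\W_1(Y,L)\ge c\sqrt\ell H^2/N$.
\end{proposition}

\begin{proof}
We drive $L$ by the innovation process of $Y$. The gain comes from the martingale part of the filter, which has size $|\vec g|$, whereas that of $\vec Z$ has size $\sqrt N$.

\step1 Equation \eqref{Y} reads ${\rm d}\J Y=\vec g\T\vec Z\dd t+\sigma\dd B$. Let $\hat{\vec Z}(t):=\EE(\vec Z(t)\,|\,Y(u),u\le t)$, and put
\[
\vec\delta:=\hat{\vec Z}-\vec\pi,\qquad \Sigma:=\diag\{\hat{\vec Z}\}-\hat{\vec Z}\hat{\vec Z}\T .
\]
Both are bounded. The drift of $Y$ is affine in $Y$ and its diffusion coefficient is a positive constant, so the Wonham filtering equation \cite[Thm.~9.1]{LS} applies. Since $\vec g$ is centered and $Q\T\vec\pi=\vec0$, it states that
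\begin{equation}\label{filter}
{\rm d}\J Y=\vec\delta\T\vec g\dd t+\sigma\dd W,\qquad {\rm d}\vec\delta=NQ\T\vec\delta\dd t+\sigma^{-1}\Sigma\vec g\dd W,
\end{equation}
where $W$ is a Brownian motion in the filtration of $Y$. We define $L$ by $L(0)=0$ and $\J L=\sigma W$.

\step2 Next we show that $\vec\delta$ is small. Let $P:=\int_0^\infty(e^{Qu}-\Pi)(e^{Qu}-\Pi)\T\dd u$. Because $\vec1\T\vec\delta=0$, the form $\vec\delta\T P\vec\delta$ is comparable to $|\vec\delta|^2$, and $\vec\delta\T(QP+PQ\T)\vec\delta=-|\vec\delta|^2$. Hence
\[
{\rm d}(\vec\delta\T P\vec\delta)=\big(-N|\vec\delta|^2+\sigma^{-2}\vec g\T\Sigma P\Sigma\vec g\big)\dd t+2\sigma^{-1}\vec\delta\T P\Sigma\vec g\dd W .
\]
Integrating over $I_k$ and using {\sc bdg} gives the first bound below. Taking expectations and using Gronwall's lemma gives the second:
\begin{equation}\label{small}
\Big\|\int_{I_k}|\vec\delta|^2\dd t\Big\|_q\le C\,\frac{H^2+\sqrt\ell H}{N}=o(1),\qquad \EE|\vec\delta(t)|^2\le C\Big(e^{-cNt}+\frac{H^2}N\Big).
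\end{equation}

\step3 Put $\vec w:=D\tg$. We apply the product rule to $\vec\delta\T D\vec g$, using \eqref{filter}, $QD\vec g=-\vec g$ and ${\rm d}(D\vec g)=AD\vec f'\dd t-\vec w\dd Y$. Since $N(\J Y-\J L)=N\int\vec\delta\T\vec g\dd u$, this gives
\begin{equation}\label{key}
N(\J Y-\J L)(t)=\frac1{2\sigma}\int_0^t\V(\vec g)\dd W-\big[\vec\delta\T D\vec g\big]_0^t+\int_0^t\chi_1\dd u+\int_0^t\chi_2\dd W,
\end{equation}
where
\begin{align*}
\chi_1&:=A\,\vec\delta\T D\vec f'+\vec\delta\T\vec w\,(\gamma_\infty Y-\vec\delta\T\vec g)-\vec w\T\Sigma\vec g,\\
\chi_2&:=\sigma^{-1}\big(\vec g\T\Sigma D\vec g-\tfrac12\V(\vec g)\big)-\sigma\,\vec\delta\T\vec w .
\end{align*}
We have $|\chi_1|\le C\bar g$. Since $\vec g\T\Sigma D\vec g=\frac12\V(\vec g)$ when $\vec\delta=\vec0$, we also have $|\chi_2|\le C|\vec\delta|\bar g^2$.

By {\sc bdg}, H\"older's inequality, \eqref{small} and \eqref{max}, the four terms on the right of \eqref{key} have $\|\omega(\cdot)\|_q$ equal to
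\[
O(\sqrt\ell H^2),\qquad O(H),\qquad O(H),\qquad o(\sqrt\ell H^2),
\]
respectively. Now \eqref{det} gives $\|\,|Y-L|_T\|_q\le|y_N|+C\sqrt\ell H^2/N$, which is the upper bound.

In particular $\|\,|Y-L|_T\|_q=o(\sqrt\ell)$. With $\vec g_0:=A\vec f-L\tg$ it follows that $\|\V(\vec g)-\V(\vec g_0)\|_q=o(H^2)$, uniformly on $[0,T]$. We may therefore rewrite \eqref{key} as
\begin{equation}\label{key2}
N(\J Y-\J L)(t)=\frac1{2\sigma}\int_0^t\V(\vec g_0)\dd W-\big[\vec\delta\T D\vec g\big]_0^t+\int_0^t\chi_1\dd u+\mathcal E(t),
\end{equation}
where $\|\omega(\mathcal E)\|_q=o(\sqrt\ell H^2)$.

\step4 We prove the lower bound under (F), where $\ell\asymp1$. Take $t_*$ as in the proof of Proposition~\ref{lower}. For a small fixed $\tau>0$, let $I:=[t_*,t_*+\tau]$, and let $\xi$ be the increment of $W$ over $I$. As $\Delta_IL=\sigma\xi$,
\[
\EE|\Delta_IY|-\EE|\Delta_IL|\ge\EE\big[\sgn(\xi)\,(\Delta_IY-\Delta_IL)\big].
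\]
We insert \eqref{key2}. By the second bound in \eqref{small}, the boundary terms contribute $o(H^2)$, and so does $\mathcal E$. The term with $\chi_1$ contributes $O(H\tau)$. Freezing the integrand $\V(\vec g_0)$ at time $t_*$ changes the first term by $O(H^2\tau)$ in $L^2$. Finally, $\xi$ is independent of $\vec g_0(t_*)$, and
\[
\EE\,\V(\vec g_0(t_*))=A^2v(t_*)+\V(\tg)\,\EE L(t_*)^2\ge cH^2 .
\]
Altogether $N(\EE|\Delta_IY|-\EE|\Delta_IL|)\ge(c\sqrt\tau-C\tau-o(1))H^2$, with $c,C$ independent of $\tau$. Choose $\tau$ small and apply \eqref{dual}.

\step5 We prove the lower bound under (G). Consider the $n\asymp T$ unit intervals $I_k\subset[T/2,T]$, and let $F:=\max_k\Delta_{I_k}$. Let $\xi_k$ be the increment of $W$ over $I_k$, and let $\xi=\xi_{k^*}$ be the largest of these. Then $\xi/\sqrt{2\ell}\to1$ in probability, and $F(Y)-F(L)\ge\Delta_{I_{k^*}}(Y-L)$. On $[T/2,T]$ we may replace $\vec f$ by $\vec f(\infty)$ in $\vec g_0$, at the cost of another error like $\mathcal E$. Also $H=o(\sqrt\ell H^2)$. So \eqref{key2} gives
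\begin{equation}\label{Theta}
2\sigma N\big(\EE F(Y)-\EE F(L)\big)\ge\EE\,\Theta_{k^*}-o(\sqrt\ell H^2),\qquad \Theta_k:=\int_{I_k}\V\big(A\vec f(\infty)-L\tg\big)\dd W,
\end{equation}
and $\|\Theta_{k^*}\|_2\le C\sqrt\ell H^2$ by {\sc bdg} and \eqref{max}.

We now describe $L$ on $I_{k^*}$. Given $x>0$, choose $\lambda$ with $n\PP(\xi_k>\lambda)=x$. Since $\xi_k$ is independent of $L(k)$,
\[
\PP(|L(k^*)|>x)\le\PP(\xi\le\lambda)+\sum\nolimits_k\PP(\xi_k>\lambda)\,\PP(|L(k)|>x)\le e^{-x}+C/x .
\]
Thus $L(k^*)=O_\PP(1)$. The bridges of $W$ on the intervals $I_k$ are independent of all the $\xi_k$, so the bridge on $I_{k^*}$ is $O_\PP(1)$ as well. Consequently, uniformly in $u\in[0,1]$,
\[
L(k^*+u)=\xi\varphi(u)+O_\PP(1),\qquad\text{where }\varphi'=\sigma-\gamma_\infty\varphi,\quad\varphi(0)=0 .
\]
For $j=1,2$, It\^o's formula expresses the stochastic integrals pathwise:
\[
\sigma\int_{I_k}L^j\dd W=\frac{[L^{j+1}]_k^{k+1}}{j+1}+\gamma_\infty\int_{I_k}L^{j+1}\dd u-\frac{j\sigma^2}2\int_{I_k}L^{j-1}\dd u .
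\]
At $k=k^*$ the right side equals $\sigma\xi^{j+1}\int_0^1\varphi^j\dd u+O_\PP(\xi^j)$. Expanding the quadratic form $\V$, we find
\[
\Theta_{k^*}=\xi\int_0^1\V\big(A\vec f(\infty)-\xi\varphi(u)\tg\big)\dd u+O_\PP(H^2).
\]
The functions $1$ and $\varphi$ are linearly independent, so the integral is at least $c(A^2|\vec f(\infty)|^2+\xi^2|\tg|^2)$. Hence $\Theta_{k^*}\ge c\sqrt\ell H^2$ with probability tending to $1$. With the $L^2$ bound this gives $\EE\,\Theta_{k^*}\ge c\sqrt\ell H^2$, and \eqref{Theta} and \eqref{dual} yield the claim.
\end{proof}

\section{Convergence in total variation}\label{TV}
The filter also tells us when the approximation holds for all measurable functionals of the path. Let $d_N:=\sup_E|\PP(Y\in E)-\PP(L\in E)|$, where $E$ runs over the Borel subsets of $C[0,T]$. If $y_N\ne0$, then $d_N=1$, so we assume that $y_N=0$. Write $\Phi$ for the standard Normal distribution function.

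\begin{theorem}
Fix $T$, and assume $y_N=0$, $\vec\sigma\ne\vec0$ and $\vec f\not\equiv\vec0$. If $h>1/2$, or if the $\sigma_i^2$ are not all equal, then $d_N\to1$. If $\sigma_i^2\equiv\sigma^2$, then $d_N=O(N^{-1/2})$ for $h=0$, while for $0<h\le1/2$,
\[
d_N\sim2\Phi\big(\tfrac12N^{h-1/2}\sqrt\Upsilon\big)-1,\qquad
\Upsilon:=\frac1{\sigma^4}\int_0^T\!\!\int_0^\infty\big(\vec f(t)\T\diag\{\vec\pi\}e^{Qu}\vec f(t)\big)^2\dd u\dd t>0 .
\]
\end{theorem}

\begin{proof}
Outside Case II the quadratic variation separates the two laws. If $h\ge1$, then $\langle Y\rangle_T\to\sigma_\infty^2T1_{\{h=1\}}$ in probability, and $\langle L\rangle_T$ exceeds this limit by $\int_0^Tv\dd t>0$. If $h<1$ and the $\sigma_i^2$ differ, then $\langle L\rangle$ is linear, whereas $\langle Y\rangle$ is not once the chain has spent time in every state. In both situations $d_N\to1$.

Now let $h<1$ and $\sigma_i\equiv\sigma$, and put $\eta:=\vec\delta\T\vec g/\sigma$. By \eqref{filter}, $\J Y/\sigma$ is a Brownian motion with a square-integrable drift $\eta$ adapted to its own filtration. By \cite[Section~7.2]{LS}, the law of $Y$ is then absolutely continuous with respect to that of $L$. The density, evaluated at $Y$, is $e^\Gamma$, where
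\[
\Gamma:=\int_0^T\eta\dd W+\frac12\int_0^T\eta^2\dd t,\qquad\text{so that}\quad d_N=\EE(1-e^{-\Gamma})^+ .
\]
For $h=0$, \eqref{small} gives $\EE\int_0^T\eta^2\dd t\le C/N$, and hence $d_N\le\EE|\Gamma|\le CN^{-1/2}$.

For $0<h<1$, let $P_t:=\int_0^\infty e^{Qu}\vec f(t)\vec f(t)\T e^{Q\T u}\dd u$, which satisfies $QP_t+P_tQ\T=-\vec f(t)\vec f(t)\T$. It\^o's formula for $\vec\delta\T P_t\vec\delta$ gives
\[
N\int_0^T(\vec\delta\T\vec f)^2\dd t=\sigma^{-2}\int_0^T\vec g\T\Sigma P_t\Sigma\vec g\dd t+O_{L^1}(A).
\]
We have $|\vec g/A-\vec f|_T\to0$ in every $L^q$. By \eqref{small}, $\Sigma\vec f\to\diag\{\vec\pi\}\vec f$ in $L^2({\rm d}t\otimes{\rm d}\PP)$. So the right side, divided by $A^2$, tends to $\sigma^2\Upsilon$ in $L^1$. By \eqref{small} again, $N\EE\int_0^TY^2|\vec\delta|^2\dd t=O(A^2)=o(A^4)$. Writing $\theta_N:=A^2/\sqrt N=N^{h-1/2}$, we conclude that
\[
\theta_N^{-2}\int_0^T\eta^2\dd t\to\Upsilon\quad\text{in }L^1 .
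\]
By the martingale central limit theorem, $\theta_N^{-1}\int_0^T\eta\dd W$ is asymptotically Normal with mean $0$ and variance $\Upsilon$. It is also bounded in $L^2$.

If $h>1/2$, then $\Gamma\to\infty$ in probability, and $d_N\to1$. If $h=1/2$, then $\Gamma$ is asymptotically Normal with mean $\Upsilon/2$ and variance $\Upsilon$, which gives $d_N\to2\Phi(\sqrt\Upsilon/2)-1$. If $h<1/2$, the variables $\theta_N^{-1}(1-e^{-\Gamma})^+$ are dominated by the uniformly integrable family $\theta_N^{-1}|\Gamma|$. Hence $d_N/\theta_N\to\sqrt{\Upsilon/(2\pi)}$, which is the stated equivalence.
\end{proof}

\section{Discussion and concluding remarks}\label{DISC}
For an irreducible chain and a fixed horizon, Theorem~\ref{THM} gives the order of the error in \cite[Thm.~5.1]{HJMSD} in all cases. It also indicates which approximation to use in practice. For $h$ close to but different from $1$, the limit $L$ is a poor approximation (Corollary~\ref{C2}). The process $L_N$ is just as explicit, and throughout Case I it is optimal among Gaussian processes up to a constant factor.

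Some questions are left open. We have not identified the constants in the Wasserstein asymptotics. For growing horizons we have excluded the situation $\vec f(\infty)=\vec0$, $\vec f\not\equiv\vec0$, in which all states share one mean level and $v(t)$ decays to zero. Finally, it would be interesting to have exact orders for several {\sc ou} processes with a common background chain, and for the modulated Cox-Ingersoll-Ross process mentioned in \cite{HJMSD}.

\appendix
\section{Moment bounds}\label{APP}
Here we prove Lemma~\ref{mom}. Let $\vec x$ be a continuous adapted process whose supremum over $I$ has all moments, and let $\bar x:=\sup_{t\in I}\|\vec x(t)\|_q$. Let $U:=\int\vec x\T{\rm d}\vec K$, started at the left endpoint of $I$. We first show that
\begin{equation}\label{jump}
\|\osc_IU\|_q\le C\sqrt{qN}\,\bar x,\qquad 2\le q\le N .
\end{equation}
The martingale $U$ is a compensated sum of jumps, of size at most $2|\vec x|$ and occurring at rate at most $CN$. Put $\nu(t):=\|U(t)\|_q$. It\^o's formula, Taylor's formula and H\"older's inequality give, for almost every $t$,
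\[
(\nu^q)'\le CNq^2\,\EE\big[(|U|+2|\vec x|)^{q-2}|\vec x|^2\big]\le CNq^2(\nu+2\bar x)^{q-2}\bar x^2 .
\]
Where $\nu\ge q\bar x$ we have $(\nu+2\bar x)^{q-2}\le e^2\nu^{q-2}$, and hence $(\nu^2)'\le CNq\bar x^2$. It follows that $\nu^2\le q^2\bar x^2+CNq\bar x^2$ on $I$. Doob's inequality now gives \eqref{jump}.

Since $QD\vec f=-\vec f$, we have
\[
N\vec f\T\vec Z\dd t=-{\rm d}\big((D\vec f)\T\vec Z\big)+(D\vec f')\T\vec Z\dd t+(D\vec f)\T{\rm d}\vec K .
\]
The functions $\vec f$ and $\vec f'$ are bounded. By \eqref{jump}, the oscillation of $\sqrt N\int\vec f\T\vec Z\dd t$ over $I$ therefore has $L^q$ norm at most $C\sqrt q$. By {\sc bdg} the same holds for $\int\vec\sigma\T\vec Z\dd B$. This proves the bound on $S$. The bound on $Y$ follows from \eqref{Y}, \eqref{det} and Minkowski's inequality.

Finally, with $\vec w=D\tg$, the product rule gives
\[
N\dd R=-{\rm d}\big(Y\vec w\T\vec Z\big)+Y\vec w\T{\rm d}\vec K+\vec w\T\vec Z\dd Y .
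\]
By the bound on $Y$, together with \eqref{jump} and \eqref{Y}, the oscillations of the three terms over $I$ have $L^q$ norms at most $C\sqrt q$, $Cq\sqrt N$ and $C(\sqrt q+\sqrt N)$. Dividing by $N$ proves the bound on $R$. \qed

\end{document}
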